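\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\DeclareMathOperator{\avg}{avg}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{question}[defin]{Question}

\begin{document}

\title[Countably compact groups from Parseval's identity]{A countably compact free Abelian group (and a Wallace semigroup) from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the free Abelian group on continuum many generators carries a countably compact Hausdorff group topology, and that there is a Wallace semigroup. Boero, Castro-Pereira and Tomita derived these results from a selective ultrafilter, and Trianon Fraga and Rodrigues recently proved them in ZFC. Our proof is also in ZFC. It obtains the required homomorphisms from a counting argument and Parseval's identity, with no Kronecker-type theorem and no successive approximations.
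\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

A Hausdorff group topology on a non-trivial free Abelian group is never compact, but it may be countably compact. The first example, on the free Abelian group of size $\cc$, was found by Tkachenko \cite{tkachenko} in 1990 under CH. The hypothesis was later replaced by weak forms of Martin's Axiom \cite{tomita1998, ktw} and then by the existence of $\cc$ incomparable selective ultrafilters \cite{mt}. In 2019, Boero, Castro-Pereira and Tomita \cite{bct} showed that one selective ultrafilter is enough. Their proof rests on the theory of stacks from \cite{tomita2015}.

A \emph{Wallace semigroup} is a countably compact Hausdorff topological semigroup that is cancellative on both sides and is not a topological group. Wallace \cite{wallace} asked in 1955 whether there is one. Robbie and Svetlichny \cite{rs} gave an example under CH, and \cite{bct} gives one from a selective ultrafilter.

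In 2021, Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{hmrs} constructed in ZFC an infinite countably compact Boolean group without non-trivial convergent sequences. In August 2026, Trianon Fraga and Rodrigues \cite{fr} proved in ZFC that every torsion-free Abelian group of size $\cc$ has a group topology of this kind, and they obtained a Wallace semigroup. They build their homomorphisms into the circle by a fusion argument, each step of which uses a uniform version of Kronecker's theorem.

We give here a simpler proof of these results, and so of the main theorems of \cite{bct} with the hypothesis removed. The frame of the argument, in Section \ref{s.main}, comes from earlier work. The assignment of limit points and the transfinite extension are as in \cite{bct}. Ultrafilters built from rapidly growing blocks along an almost disjoint family go back to \cite{hmrs}. The use of blocks without short integer relations, from which a few elements are then discarded, is taken from \cite{fr}.

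Our contribution is the construction of the homomorphisms, which is the hard part of both \cite{bct} and \cite{fr}. We only ask that a homomorphism be close to $1$ \emph{in mean square} on each block. By Parseval's identity, it then suffices to find finite sets that are almost invariant under most elements of the blocks and are moved off themselves by one given element. Such sets can be written down as sums of boxes.

\subsection{Basic facts and notation}

A Hausdorff space is \emph{countably compact} when each of its infinite subsets accumulates at some point. If $\U$ is an ultrafilter on a set $X$ and $f$ maps $X$ into a compact Hausdorff space, then $\U\text{-}\lim_{x \in X} f(x)$ is the unique point all of whose neighborhoods have their preimage in $\U$.

We write $[X]^\omega$ for the set of countably infinite subsets of $X$. We use that $\operatorname{cf}(\cc) > \omega$ and that there is an \emph{almost disjoint family} of size $\cc$, that is, a family of $\cc$ infinite subsets of $\omega$ with pairwise finite intersections (see \cite{kunen}). The mean of a real function $f$ over a non-empty finite set $F$ is written $\avg_F f$.

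Throughout, $G = \Q^{(\cc)}$ is the rational vector space with basis $\{e_\xi : \xi < \cc\}$. For $T \subseteq \cc$, the span of $\{e_\xi : \xi \in T\}$ is $\Q^{(T)}$. The subgroup $\Z^{(\cc)}$ generated by the basis is the free Abelian group of size continuum.

Let $\T$ be the multiplicative group of complex numbers of modulus $1$. A \emph{character} is a homomorphism $\phi : G \to \T$. The characters form a closed subgroup $\widehat G$ of the compact group $\T^G$, and all integrals are taken with respect to the Haar probability measure of $\widehat G$ (see \cite{rudin}). If $x \in G \setminus \{0\}$, then $\psi(x) \neq 1$ for some character $\psi$, and invariance gives $\int \phi(x)\, d\phi = \psi(x) \int \phi(x)\, d\phi$. So this integral is $0$. Expanding the square, we get \emph{Parseval's identity}
\begin{equation}\label{eq.parseval}
\int \Big| \sum_{y \in S} c_y\, \phi(y) \Big|^2 d\phi = \sum_{y \in S} |c_y|^2
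\end{equation}
for finite $S \subseteq G$ and complex numbers $c_y$.

\section{Countable compactness and Wallace semigroups in ZFC}\label{s.main}

Starting from $p_0 = 1$, define for $n \in \omega$ the integers
\[
m_n = 5^{n+1}, \qquad N_n = 2 m_n p_n^2, \qquad p_{n+1} = p_n\, m_n^{N_n}.
\]

\begin{defin}
A finite set $F \subseteq G$ is \emph{$m$-independent} if the only integers $k_x$ with $|k_x| \leq m$ and $\sum_{x \in F} k_x x = 0$ are $k_x = 0$. An \emph{$n$-block} is a $2m_n$-independent set with exactly $N_n$ elements.
\end{defin}

Every infinite subset of $G$ contains an $n$-block, which can be chosen one element at a time. Indeed, if $F$ is $m$-independent, then so is $F \cup \{y\}$ for every $y$ other than the finitely many vectors $\frac{1}{k} \sum_{x \in F} k_x x$ with $1 \leq k \leq m$ and $|k_x| \leq m$.

\begin{lem}\label{lem.key}
Let $g \in G \setminus \{0\}$ and let $F_n$ be an $n$-block for each $n \in \omega$. Then there is a character $\phi$ such that $\phi(g) \neq 1$ and $\avg_{F_n} |1 - \phi|^2 \to 0$ as $n \to \infty$.
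\end{lem}

Nothing is assumed about the position of the blocks relative to each other or to $g$. We prove the lemma in Sections \ref{s.sets} and \ref{s.proof}, after deducing the theorems from it.

\smallskip

{\bf The infinite sets.} Fix a list $(X_\xi : 0 < \xi < \cc)$ of $[G]^\omega$ in which every set occurs $\cc$ times and
\[
X_\xi \subseteq \Q^{(\xi)} \quad \text{whenever } 0 < \xi < \cc.
\]
To get one, note that $|[G]^\omega| = \cc$ and partition $\cc \setminus \{0\}$ into sets $S_X$ of size $\cc$, one for each $X \in [G]^\omega$. For $\xi \in S_X$, put $X_\xi = X$ if $X \subseteq \Q^{(\xi)}$, and $X_\xi = \Q e_0$ otherwise. Since $\operatorname{cf}(\cc) > \omega$, the first case holds for all large enough $\xi \in S_X$.

\smallskip

{\bf The ultrafilters.} Fix an almost disjoint family $(A_\xi : 0 < \xi < \cc)$. For $0 < \xi < \cc$ and $n \in \omega$, choose an $n$-block $F_{\xi,n}$ inside the translate $X_\xi - e_\xi$. The sets $Y \subseteq X_\xi$ with
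\[
\lim_{n \in A_\xi} \frac{|(e_\xi + F_{\xi,n}) \setminus Y|}{N_n} = 0
\]
form a proper filter on $X_\xi$, which contains the cofinite sets because $N_n \to \infty$. Extend this filter to a free ultrafilter $\U_\xi$ on $X_\xi$.

\begin{prop}\label{prop.hom}
For each $g \in G \setminus \{0\}$ there is a character $\phi$ such that $\phi(g) \neq 1$ and, whenever $0 < \xi < \cc$,
\begin{equation}\label{eq.limit}
\U_\xi\text{-}\lim_{x \in X_\xi} \phi(x) = \phi(e_\xi).
\end{equation}
\end{prop}

\begin{proof}
Closing off in $\omega$ steps, find a countable $T \subseteq \cc$ such that $0 \in T$, $g \in \Q^{(T)}$ and $X_\xi \subseteq \Q^{(T)}$ for all $\xi \in T \setminus \{0\}$. As $T$ is countable, removing finitely many points from each $A_\xi$ with $\xi \in T \setminus \{0\}$ leaves pairwise disjoint sets $A'_\xi$. Put $F_n = F_{\xi,n}$ if $n \in A'_\xi$, and let $F_n$ be any $n$-block if $n$ is in none of these sets. Let $\psi$ be the character that Lemma \ref{lem.key} gives for $g$ and these blocks.

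Let $\xi \in T \setminus \{0\}$, let $\epsilon > 0$, and put $Y = \{x \in X_\xi : |\psi(x) - \psi(e_\xi)| < \epsilon\}$. Since $|\psi(e_\xi + y) - \psi(e_\xi)| = |1 - \psi(y)|$, for $n \in A'_\xi$ we have
\[
\frac{|(e_\xi + F_{\xi,n}) \setminus Y|}{N_n} \leq \epsilon^{-2} \avg_{F_n} |1 - \psi|^2.
\]
The right side tends to $0$, so $Y \in \U_\xi$. Thus $\psi$ satisfies \eqref{eq.limit} for all $\xi \in T \setminus \{0\}$.

Now define $\phi$ on the summands $\Q e_\xi$ by recursion on $\xi$. If $\xi \in T$, let $\phi = \psi$ on $\Q e_\xi$. If $\xi \notin T$, then $\phi$ is already defined on $\Q^{(\xi)} \supseteq X_\xi$. Write the left side of \eqref{eq.limit} as $\exp(i\theta)$ with $\theta$ real, and set $\phi(q e_\xi) = \exp(iq\theta)$ for $q \in \Q$. This gives \eqref{eq.limit} for $\xi \notin T$. Since $\phi = \psi$ on $\Q^{(T)}$, we also have $\phi(g) \neq 1$ and \eqref{eq.limit} for $\xi \in T \setminus \{0\}$.
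\end{proof}

\begin{teo}\label{teo.main}
The free Abelian group of size continuum admits a countably compact Hausdorff group topology without non-trivial convergent sequences. So does every torsion-free Abelian group of size continuum.
\end{teo}

\begin{proof}
Give $G$ the coarsest topology in which the characters from Proposition \ref{prop.hom} are continuous. They separate points, so this is a Hausdorff group topology. By \eqref{eq.limit}, every neighborhood of $e_\xi$ contains a member of the free ultrafilter $\U_\xi$, so $X_\xi$ accumulates at $e_\xi$. Hence every infinite subset of $G$ accumulates at $\cc$ many basis vectors. It follows that every convergent sequence in $G$ is eventually constant, and that
\begin{equation}\label{eq.subspace}
\text{every subspace of $G$ that contains the basis is countably compact.}
\end{equation}
In particular, $\Z^{(\cc)}$ is countably compact.

A torsion-free Abelian group $H$ of size $\cc$ embeds as a spanning subset of the vector space $H \otimes \Q$, which has dimension $\cc$. Choosing a basis inside $H$ identifies $H$ with a subgroup of $G$ that contains every $e_\xi$, so \eqref{eq.subspace} applies again.
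\end{proof}

\begin{teo}\label{teo.wallace}
There is a Wallace semigroup.
\end{teo}

\begin{proof}
With the topology above, the vectors of $G$ whose coordinates are non-negative integers form a cancellative Hausdorff topological semigroup. It is countably compact by \eqref{eq.subspace}, and $e_0$ has no inverse in it.
\end{proof}

\section{About almost invariant sets}\label{s.sets}

For a non-empty finite $P \subseteq G$ and $x \in G$, put
\[
d_P(x) = \frac{|(P + x) \setminus P|}{|P|} \in [0,1].
\]
This is the proportion of $P$ that leaves $P$ when we translate by $x$. It equals $1$ exactly when $x$ lies outside the difference set $P - P$.

\begin{lem}\label{lem.sets}
Let $g$ and $(F_n : n \in \omega)$ be as in Lemma \ref{lem.key}. For each $n \in \omega$ there is a non-empty $P \subseteq G$ such that
\begin{enumerate}[(i)]
\item $|P| \leq p_n$;
\item $g \notin P - P$;
\item $\avg_{F_j} d_P \leq 2/m_j$ for each $j < n$.
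\end{enumerate}
\end{lem}

\begin{proof}
For $n = 0$, take $P = \{0\}$. Suppose that $P$ works for $n$, and write $F = F_n$ and $m = m_n$. Let $Z$ be the set of nonzero elements of $(P - P) \cup (g + P - P)$. Then $|Z| \leq 2 p_n^2 = |F|/m$.

Since $F$ is $2m$-independent, each $z \in Z$ has at most one representation $z = \sum_{x \in F} k_x x$ with integers $|k_x| \leq m$. For each $z \in Z$ that has one, mark one $x \in F$ with $k_x \neq 0$. Let $E$ be the set of unmarked elements of $F$, and consider the box
\[
B = \Big\{ \sum_{x \in E} k_x x : k_x \in \{0, 1, \ldots, m-1\} \Big\}.
\]
Every element of $B - B$ has a representation that uses no marked element, so
\begin{equation}\label{eq.avoid}
(B - B) \cap Z = \emptyset.
\end{equation}
The $m^{|E|}$ sums defining $B$ are distinct, and adding $x \in E$ to one of them can leave $B$ only if $k_x = m - 1$. So $d_B \leq 1/m$ on $E$. As $|F \setminus E| \leq |Z| \leq |F|/m$, we get
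\begin{equation}\label{eq.box}
\avg_F d_B \leq 2/m.
\end{equation}

We check that $P' = P + B$ works for $n + 1$. First, \eqref{eq.avoid} gives $(B - B) \cap (P - P) = \{0\}$, so $|P'| = |P|\,|B| \leq p_{n+1}$. This is (i).

Next, $0 \notin g + P - P$ because $g \notin P - P$. So $g + P - P$ is contained in $Z$ and misses $B - B$. This says that $g \notin P' - P'$, which is (ii).

Finally, for every $x \in G$ we have
\[
(P' + x) \setminus P' \subseteq \big( (P + x) \setminus P \big) + B.
\]
Taking cardinalities and dividing by $|P'| = |P|\,|B|$ gives $d_{P'} \leq d_P$. Exchanging $P$ and $B$ gives $d_{P'} \leq d_B$. Now (iii) follows from the inductive hypothesis for $j < n$, and from \eqref{eq.box} for $j = n$.
\end{proof}

\section{Finding the homomorphisms: The proof of Lemma \ref{lem.key}}\label{s.proof}

For $n \in \omega$, define a continuous function $f_n : \widehat G \to \mathbb{R}$ by
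\[
f_n(\phi) = |1 - \phi(g)|^2 - \sum_{j < n} \avg_{F_j} |1 - \phi|^2.
\]
We claim that the compact set $K_n = \{\phi \in \widehat G : f_n(\phi) \geq 1\}$ is non-empty. Take the set $P$ that Lemma \ref{lem.sets} gives for $n$, and let
\[
w(\phi) = \frac{1}{|P|} \Big| \sum_{y \in P} \phi(y) \Big|^2.
\]
By \eqref{eq.parseval}, $\int w(\phi)\, d\phi = 1$. For $x \in G$, the symmetric difference of $P$ and $P + x$ has $2 |P|\, d_P(x)$ elements, so \eqref{eq.parseval} also gives
\[
\int |1 - \phi(x)|^2\, w(\phi)\, d\phi
= \frac{1}{|P|} \int \Big| \sum_{y \in P} \phi(y) - \sum_{y \in P + x} \phi(y) \Big|^2 d\phi
= 2\, d_P(x).
\]
Therefore, by (ii) and (iii) of Lemma \ref{lem.sets},
\[
\int f_n(\phi)\, w(\phi)\, d\phi
= 2\, d_P(g) - 2 \sum_{j < n} \avg_{F_j} d_P
\geq 2 - \sum_{j \in \omega} \frac{4}{5^{j+1}} = 1.
\]
As $w$ is a probability density, the maximum of $f_n$ is at least $1$. This proves the claim.

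The sets $K_n$ decrease, so some character $\phi$ lies in all of them. It satisfies
\[
1 + \sum_{j \in \omega} \avg_{F_j} |1 - \phi|^2 \leq |1 - \phi(g)|^2 \leq 4.
\]
Hence $\phi(g) \neq 1$, and the terms of the series tend to $0$. \qed

\section{Some comments and a question}

Sections \ref{s.sets} and \ref{s.proof} take the place of the stacks and arc functions of \cite{bct}. They also replace three parts of \cite{fr}:
\begin{enumerate}[(a)]
\item the uniform Kronecker lemma, proved there from the Arzel\`a--Ascoli and Stone--Weierstrass theorems and integration over annihilators;
\item the bounded deletion lemma, which uses a maximal subset and a bound on integer linear dependences;
\item the fusion of a sequence of homomorphisms, each approximating the one before.
\end{enumerate}
Parts (a) and (c) give way to the integral in Section \ref{s.proof}, which treats the first $n$ blocks at once and needs no relation between the characters found for different $n$. Part (b) becomes the marking of one element for each $z \in Z$. The independence required of an $n$-block is the explicit number $2 \cdot 5^{n+1}$, whereas in \cite{fr} it is determined by a Kronecker constant that depends on the size of the block.

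The analytic tools are classical. The sets $P$ are almost invariant in the sense of F\o lner \cite{folner}, and the weight $w$ is a Riesz-type product of Fej\'er kernels. Riesz products are used in a related way to produce rigidity sequences in ergodic theory \cite{bjlr}.

The construction spends one member of an almost disjoint family on each $X_\xi$, so it stops at cardinality $\cc$. It does not answer the following ZFC form of a question from \cite{bct}.

\begin{question}
Does ZFC prove that some free Abelian group with more than $\cc$ elements has a countably compact Hausdorff group topology?
\end{question}

\begin{thebibliography}{99}

\bibitem{bjlr} V. Bergelson, A. del Junco, M. Lema\'nczyk and J. Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1464--1502.

\bibitem{bct} A. C. Boero, I. Castro-Pereira and A. H. Tomita, \emph{Countably compact group topologies on the free Abelian group of size continuum (and a Wallace semigroup) from a selective ultrafilter}, Acta Math. Hungar. \textbf{159} (2019), 414--428; arXiv:1909.03607.

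\bibitem{folner} E. F\o lner, \emph{On groups with full Banach mean value}, Math. Scand. \textbf{3} (1955), 243--254.

\bibitem{hmrs} M. Hru\v{s}\'ak, J. van Mill, U. A. Ramos-Garc\'{\i}a and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

\bibitem{ktw} P. B. Koszmider, A. H. Tomita and S. Watson, \emph{Forcing countably compact group topologies on a larger free Abelian group}, Topology Proc. \textbf{25} (2000), 563--574.

\bibitem{kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{mt} R. E. Madariaga-Garcia and A. H. Tomita, \emph{Countably compact topological group topologies on free Abelian groups from selective ultrafilters}, Topology Appl. \textbf{154} (2007), 1470--1480.

\bibitem{rs} D. Robbie and S. Svetlichny, \emph{An answer to A. D. Wallace's question about countably compact cancellative semigroups}, Proc. Amer. Math. Soc. \textbf{124} (1996), 325--330.

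\bibitem{rudin} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem{tkachenko} M. G. Tkachenko, \emph{Countably compact and pseudocompact topologies on free Abelian groups}, Soviet Math. (Iz. VUZ) \textbf{34} (1990), no.~5, 79--86.

\bibitem{tomita1998} A. H. Tomita, \emph{The existence of initially $\omega_1$-compact group topologies on free Abelian groups is independent of ZFC}, Comment. Math. Univ. Carolin. \textbf{39} (1998), 401--413.

\bibitem{tomita2015} A. H. Tomita, \emph{A group topology on the free Abelian group of cardinality $\cc$ that makes its finite powers countably compact}, Topology Appl. \textbf{196} (2015), 976--998.

\bibitem{fr} J. Trianon Fraga and V. de O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, preprint (2026), arXiv:2608.17317.

\bibitem{wallace} A. D. Wallace, \emph{The structure of topological semigroups}, Bull. Amer. Math. Soc. \textbf{61} (1955), 95--112.

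\end{thebibliography}

\end{document}
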